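\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{I\!I}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\title[Isometric realizations with finitely many creases]
{Isometric realizations of closed analytic surfaces with finitely many creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every real analytic Riemannian metric on a closed orientable surface is induced by an embedding into $\R^3$ which is real analytic off finitely many arcs and piecewise $C^r$, for any given $r$. Such embeddings approximate every $C^1$ isometric embedding in the Lipschitz norm, and hence every strictly short embedding uniformly. For negative curvature they can be taken piecewise analytic. We also realize globally the non-flat analytic Kossowski metrics whose singular points are of type I, such as intrinsic $5/2$-cuspidal edges.
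\end{abstract}
\maketitle

\section{Introduction}

We consider the problem of realizing a given metric on a closed surface by a map into $\R^3$ with singular points. Throughout, $M$ is a closed connected orientable real analytic surface, $ds^2$ is a metric on $M$ with Gaussian curvature $K$, and $r\ge2$ is an integer. Isometries of $\R^3$ may reverse orientation.

A continuous map $f:M\to\R^3$ is a {\it creased realization of class $C^r$} of $ds^2$ if there are a finite union $\Gamma\subset M$ of compact $C^1$ arcs, and finitely many $C^r$ maps defined on open subsets of $M$, such that
\begin{itemize}
\item on $M\setminus\Gamma$, the map $f$ is real analytic with first fundamental form $ds^2$;
\item on the closure of each component of $M\setminus\Gamma$, it coincides with one of these $C^r$ maps.
\end{itemize}
Nothing is assumed about how the arcs meet. If the finitely many maps are analytic, $f$ is {\it of class $C^\omega$}. A creased realization preserves the length of every curve.

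For analytic metrics, local realizations are available. Janet \cite{Ja} and Cartan \cite{Ca} constructed them at regular points, and Kossowski \cite{Ko} at generic singular points of the metrics now named after him. His theorem was refined in \cite{NUY,HNUY}. Honda and Saji \cite{HS} characterized $5/2$-cuspidal edges with non-zero limiting normal curvature intrinsically, and realized them with a prescribed singular image. All these theorems rest on the Cauchy--Kovalevskaya theorem and produce germs.

Globally, regular realizations often do not exist. They do when $K>0$, by the solution of Weyl's problem (see \cite{HH}), but no closed surface with $K\le0$ has a $C^2$ isometric immersion into $\R^3$. (A recent preprint \cite{O1} gives smooth ones into $\R^4$.) There are two classical ways around this obstruction. Nash \cite{Na} and Kuiper \cite{Ku} realize every metric by a $C^1$ embedding, a limit of infinitely many corrugations which in general has no second fundamental form. Burago and Zalgaller \cite{BZ} use finitely many creases, but their metrics are polyhedral and their pieces are planar. Piecewise smooth immersions of domains of the hyperbolic plane are studied in \cite{SV}.

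In this paper we show that finitely many creases suffice for all analytic metrics, with no condition on the sign or the zeros of $K$:
\begin{quote}
\it Every real analytic Riemannian metric on $M$ has an embedded creased realization of class $C^r$, arbitrarily close to any given strictly short embedding.
\end{quote}
This is a global form of the Janet--Cartan theorem for surfaces, and a curved form of the theorem of Burago and Zalgaller. For example, every closed orientable hyperbolic surface embeds isometrically in $\R^3$ as a finite union of pieces of analytic pseudospherical surfaces.

The starting point is the phenomenon, seen in \cite{NUY,HNUY} and \cite[Remark 5.8]{HS}, that a metric has two realizations through one space curve. Using one on each side of the curve gives a crease; for flat metrics this is curved folding \cite{FT,HNSUY}. The difficulty is that a Cauchy problem attaches a new piece along one edge only, whereas on a closed surface pieces must be attached along several.

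We proceed as follows. In Section \ref{sec:crease}, we give criteria for creases and define {\it patchworks}, which are systems of local realizations with congruent edges. In Section \ref{sec:sew}, we construct patchworks whose creases are arbitrarily shallow. In Section \ref{sec:fold}, we close up a patchwork by finitely many reflections. The main results (Theorems \ref{thm:main} and \ref{thm:koss}) are deduced in Section \ref{sec:global}. A linear lemma is proved in Appendix \ref{sec:linear}.

\section{Creases and patchworks}\label{sec:crease}

\subsection{The Darboux equation}
Let $ds^2$ be Riemannian and analytic. For a function $z$ with $|\nabla z|<1$, we set
\[
 \II[z]=\frac{\nabla^2z}{\sqrt{1-|\nabla z|^2}},\qquad
 \mathcal D(z)=\det\nabla^2z-K(1-|\nabla z|^2),
\]
where the determinant is taken with respect to $ds^2$.

\begin{fact}[see \cite{HH}]\label{fact:darboux}
On a simply connected domain, a smooth function $z$ with $|\nabla z|<1$ is the third component of an isometric immersion if and only if $\mathcal D(z)=0$. In that case $\II[z]$ is the second fundamental form for the upward normal.
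\end{fact}

By the Gauss--Weingarten equations, the immersion is analytic where $z$ is, and it is $C^r$ up to the boundary of a curvilinear polygon if $z$ is. Where $K>0$, the equation is elliptic and its $C^{2,1/2}$ solutions are analytic. By the Cauchy--Kovalevskaya theorem, every point has a neighborhood carrying an analytic solution for which $\II[z]$ is nowhere zero.

\subsection{Criteria for creases}
Let $f_\pm$ be isometric immersions of the two sides of an arc $\gamma$, defined up to $\gamma$. We call $\gamma$ a {\it crease} if there is an isometry $A$ of $\R^3$ with $f_+=A\circ f_-$ on $\gamma$. We regard $A$ as part of the data. The {\it size} of the crease is $\sup_\gamma|df_+-d(A\circ f_-)|$.

Let $T$, $n$ and $\kappa_g$ be the unit tangent, unit conormal and geodesic curvature of $\gamma$. The first criterion below is the usual computation for curved folds (cf.\ \cite{FT}).

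\begin{lemma}\label{lem:crease}
Let $\gamma$ and $f_\pm$ be $C^2$, with $\gamma$ parametrized by arclength.
\begin{enumerate}
\item Let $B_\pm$ be the second fundamental forms of $f_\pm$ for some choice of normals. Suppose that a $C^1$ function $\theta$ satisfies
\begin{gather*}
 B_+(T,T)=B_-(T,T),\qquad \kappa_g=B_+(T,T)\cot\theta,\\
 2\theta'=-(B_++B_-)(T,n).
\end{gather*}
Then $\gamma$ is a crease of size at most $2\sup|\theta|$.
\item Suppose that the third components $z_\pm$ of $f_\pm$ satisfy $|\nabla z_\pm|\le\sin\delta$, where $0<\delta<\pi/2$, and that on $\gamma$
\[
 z_+=z_-,\qquad (\II[z_+]+\II[z_-])(T,T)=0.
\]
Then $\gamma$ is a crease of size at most $2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Darboux frame of $f_\pm$ along $\gamma$ satisfies
\[
 T'=\kappa_gn+\kappa_\pm\nu,\qquad n'=-\kappa_gT+\tau_\pm\nu,\qquad
 \nu'=-\kappa_\pm T-\tau_\pm n,
\]
where $\kappa_\pm=B_\pm(T,T)$ and $\tau_\pm=B_\pm(T,n)$.

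(1) Rotate the vectors $n,\nu$ of $f_+$ about $T$ through $2\theta$. The coefficients become $(\kappa_g,-\kappa_+,\tau_++2\theta')=(\kappa_g,-\kappa_-,-\tau_-)$. After its third vector is reversed, the rotated frame solves the same equation as the frame of $f_-$. Hence the two differ by a constant orthogonal map.

(2) Reflecting in vertical planes, we may assume that both frames are positive with $\nu$ upward. For each of them take the positive orthonormal frame $(T,H,U)$ with $H$ horizontal and $U$ upward. Then $n=\cos\phi_\pm H+\sin\phi_\pm U$ with $|\phi_\pm|\le\delta$. Set $\zeta=\kappa_g+i\kappa_+$. In the bases $(H,U)$, the two curvature vectors are $\zeta e^{i\phi_+}$ and $\bar\zeta e^{i\phi_-}$. Their difference is
\[
 2i\,e^{i(\phi_++\phi_-)/2}\,\operatorname{Im}\bigl(\zeta e^{i(\phi_+-\phi_-)/2}\bigr).
\]
Both vectors have imaginary part $z''/\sqrt{1-z'^2}$, and $\cos((\phi_++\phi_-)/2)\neq0$, so the difference vanishes. Thus the horizontal projections of the two curves have the same speed and signed curvature, and a horizontal motion takes one space curve to the other. The conormals then make the angle $|\phi_+-\phi_-|$.
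\end{proof}

\subsection{Patchworks}
In this subsection, the Riemannian metric need only be continuous.

\begin{definition}
A {\it $\vartheta$-patchwork} consists of a finite graph in $M$, with $C^1$ edges meeting at non-zero angles, which divides $M$ into closed discs called {\it faces}, and a $C^1$ isometric immersion $f_F$ of each face $F$. We require that every edge is a crease, and that the sizes of the edges through any one point have sum at most $\vartheta$.

A face is {\it regular} if $f_F$ is $C^r$ on $F$, is analytic and non-planar in the interior, and the inverse image of each plane lies in finitely many compact $C^1$ arcs.
\end{definition}

The last condition holds near every point at which $f_F$ extends analytically, by the local structure of analytic curves. It also holds near every point where $K>0$, since a plane is either transversal there or has an isolated contact.

Let $V$ be the set of vertices. Continuing the maps $f_F$ across the edges by the isometries of the creases, we obtain a map from the universal cover of $M\setminus V$ to $\R^3$, equivariant with respect to isometries. Let $D$ be a polygon with no point of $V$ in its interior. Restricting to a lift of $D\setminus V$ and extending by continuity gives a {\it development} $\varphi:D\to\R^3$. It is unique up to an isometry.

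\begin{lemma}\label{lem:dev}
Fix a $\vartheta$-patchwork and a smooth metric $g_0$ close to $ds^2$. If $D$ is a sufficiently small convex $g_0$-geodesic polygon with no point of $V$ in its interior, then the oscillation of $d\varphi$ on $D$, in normal coordinates, is at most $2\vartheta$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat polygons in a small neighborhood of a given point $x$, meeting only edges through $x$. There each $df_F$ is almost constant. If $x\in V$, then $D$ subtends an angle at most $\pi$ at $x$, so a lift of $D\setminus V$ meets at most one lift of each edge. In all cases the jumps of $d\varphi$ have sum at most $\vartheta$.
\end{proof}

\section{Existence of patchworks}\label{sec:sew}

In this section, $ds^2$ is Riemannian and analytic. We join two unrelated local realizations by inserting small faces between them.

\subsection{Joining where the curvature does not vanish}
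Fix an analytic chart, a point $q_0$ with $K(q_0)\ne0$, and a triangle $\Delta\subset\R^2$ with side vectors $\sigma_1,\sigma_2,\sigma_3$. Let $B_1,B_2,B_3$ be symmetric $2$-tensors near $q_0$ with $B_i(\sigma_i,\sigma_i)\neq0$ at $q_0$. We assume that they are analytic if $K(q_0)<0$, and $C^{r+2}$ if $K(q_0)>0$.

\begin{proposition}\label{prop:fan}
Let $\delta>0$. For all $(q,\ep)$ near $(q_0,0)$ with $\ep>0$, there is a curvilinear polygon $\Delta'$, divided into regular faces, with the following properties.
\begin{enumerate}
\item The boundary of $\ep^{-1}(\Delta'-q)$ passes through the vertices of $\Delta$, and is $O(\ep)$-close to $\partial\Delta$ in the piecewise $C^1$ sense.
\item Each interior edge is a crease. Each edge along the $i$-th side is a crease between its face and any isometric immersion of the outside whose second fundamental form is $B_i$.
\item The sum of the sizes of all these creases is less than $\delta$.
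\end{enumerate}
If $K(q_0)<0$, the immersions of the faces extend analytically across their boundaries.
\end{proposition}

We first construct the limit configuration for $\ep=0$. We may assume that $ds^2$ is the standard inner product at $q_0$. Divide the $i$-th side into $N_i$ equal parts, and set $a_i=|B_i(\sigma_i,\sigma_i)(q_0)|/N_i^2$. Here $N_2=N_3=N$ is large and odd, and $N_1\in\{N,N+2,N+4\}$ is chosen so that $a_1\neq a_2,a_3$. Let $O_j$ be the division points in cyclic order. Joining them to an interior point $C$ by {\it spokes}, we get triangles $T_j=O_jO_{j+1}C$.

For $T_j$ on the $i$-th side, write $P=O_{j+1}-O_j$ and $Q=C-O_j$. Given $b>0$, define a symmetric bilinear form $\Q_j$ by
\begin{equation}\label{eq:model}
 \Q_j(P,P)=a_i,\qquad \Q_j(Q,Q)=b,\qquad \Q_j(Q-P,Q-P)=\pm b,
\end{equation}
where $\pm$ is the sign of $K(q_0)$. Its determinant in the basis $P,Q$ is $G_i=a_ib-a_i^2/4$ if $K(q_0)>0$, and $G_i=-(b^2+a_i^2/4)$ if $K(q_0)<0$. We choose $b>\max a_i$ so that
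\[
 \sum_{i=1}^3N_i\sqrt{|G_i|}=2\sqrt{|K(q_0)|}\,\operatorname{Area}(\Delta).
\]
This is possible, since the left side is $O(1/N)$ at $b=\max a_i$ and is unbounded in $b$. Let $C$ have barycentric coordinates proportional to $N_i\sqrt{|G_i|}$. Then $\det\Q_j=K(q_0)$ for every $j$.

Next we choose Banach algebras $X_j^k$ and $Y^k$ $(k=0,1,2)$ of functions on faces and edges. If $K(q_0)>0$, we take
\[
 X_j^k=C^{r-2+k,1/2}(T_j),\qquad Y^k=C^{r-2+k,1/2}([0,1]).
\]
If $K(q_0)<0$, then $\Q_j(P,Q)>0$. So $P$ and $Q$ lie in one quadrant bounded by the null lines of $\Q_j$, and $Q-P$ lies in an adjacent one. Hence there are affine coordinates $(x,y)$ centered at $O_j$ in which $\Q_j$ is a multiple of $dx\,dy$ and
\begin{equation}\label{eq:PQ}
 P=(1,\alpha),\qquad Q=(\beta,1),\qquad 0<\alpha,\beta<1.
\end{equation}
Take $\rho>1$ so that both entries of $S=\rho(Q-P)$ have modulus less than $1$, for all $j$. Take $R$ with $1+(R+1)/\rho<R$. For a symmetric $n$-linear form $W$, set
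\[
 \|W\|=\max\bigl\{|W(v_1,\dots,v_n)|\,;\,v_1,\dots,v_n\in\{P,Q,S\}\bigr\}.
\]
Let $X_j^0$ and $Y^0$ consist of the real power series $w$ and $\sum c_nt^n$ with
\[
 \sum_n\|D^nw(O_j)\|\frac{R^n}{n!}<\infty,\qquad \sum_n|c_n|R^n<\infty,
\]
respectively. Let $X_j^k$ and $Y^k$ consist of the series whose derivatives up to order $k$ lie in these algebras. Elements of $X_j^0$ are bounded and holomorphic on
\[
 \Omega_j=\{\zeta_1P+\zeta_2Q+\zeta_3S\,;\,\zeta_i\in\boldsymbol C,\ |\zeta_1|+|\zeta_2|+|\zeta_3|<R\}.
\]
This open set contains $T_j$ and the closed disc
\begin{equation}\label{eq:disc}
 \{P+t(Q-P)\,;\,|t|\le R+1\}.
\end{equation}

We parametrize the base $O_jO_{j+1}$ and the spoke $O_jC$ as $O_j+tE$, $0\le t\le1$, where $E$ is the edge vector. Let $L_j$ be the linearization of $w\mapsto\det D^2w$ at $D^2w=\Q_j$.

\begin{lemma}\label{lem:linear}
Consider the operator which assigns to $(w_j)\in\prod X_j^2$ the functions $L_jw_j\in X_j^0$, the functions $\partial_E^2w_j\in Y^0$ on the bases, and the functions $\partial_E^2w_{j+1}\mp\partial_E^2w_j\in Y^0$ on the spokes $O_{j+1}C$. For large $N$, it has a bounded right inverse.
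\end{lemma}

The proof is given in Appendix \ref{sec:linear}.

\begin{proof}[Proof of Proposition \ref{prop:fan}]
Fix $\theta_0>0$ so small that $4\theta_0$ times the number of edges is less than $\delta$. To each edge we assign unknowns $a\in Y^2$ and $\theta\in Y^1$ with $a(0)=a(1)=0$ and $\theta(0)=\theta_0$. The actual edge will be $q+\ep c$, where
\[
 c(t)=O_j+tE+a(t)E^\perp .
\]
On the $j$-th face we seek $z_j(q+\ep\xi)=\ep^2w_j(\xi)$. Then
\[
 \II[z_j]=\frac{D^2w_j-\ep\,\Gamma^k\partial_kw_j}{\sqrt{1-\ep^2|Dw_j|^2}},\qquad
 \ep\kappa_g=\frac{\inner{c''+\ep\Gamma(c',c')}{n}}{|c'|^2},
\]
where the metric and its Christoffel symbols $\Gamma$ are evaluated at $q+\ep\xi$.

On each edge, let $B_\pm$ be the tensors $\II[z_j]$ or $B_i$ of its two sides. By \eqref{eq:model}, we can reverse the sign of one of them, if necessary, so that $B_+(E,E)=B_-(E,E)$ in the limit configuration. By Fact \ref{fact:darboux} and Lemma \ref{lem:crease} (1), it suffices to solve
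\begin{gather}
 \det\II[z_j]=K,\qquad B_+(c',c')=B_-(c',c'),\label{eq:sys1}\\
 \ep\kappa_g=\ep B_+(T,T)\cot\theta,\qquad 2\theta'=-\ep|c'|(B_++B_-)(T,n).\label{eq:sys2}
\end{gather}
These equations make sense for $\ep=0$. At $(q_0,0)$ they have the solution $a=0$, $\theta=\theta_0$, $D^2w_j=\Q_j$.

To work on fixed domains, we take $w_j\circ\Psi_j\in X_j^2$ as the unknown and pull the first equation back by $\Psi_j$. Here $\Psi_j-\operatorname{id}\in(X_j^2)^2$ is a bounded linear extension of the displacements $aE^\perp$. If $K(q_0)>0$, we extend from all three edges, using linear coordinates at each corner and a partition of unity. If $K(q_0)<0$, we extend from the two edges through $O_j$, using the isomorphism \eqref{eq:goursat} below.

The tensor $\II[z_j]\circ\Psi_j$ is an analytic expression in $q$, $\ep$ and the $2$-jets of $w_j\circ\Psi_j$ and $\Psi_j$. So it is a $C^1$ function of the unknowns and of $(q,\ep)$, with values in $X_j^0$. It restricts to an element of $Y^0$ on each edge used in the extension. The tensors $B_i(q+\ep c)$ are $C^1$ functions with values in $Y^0$ as well.

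When $K(q_0)<0$, the third edge remains. On a fixed neighborhood of the disc \eqref{eq:disc}, $\II[z_j]$ is bounded and holomorphic, and depends analytically on the data. Its value at $c(t)$ is therefore $\sum_kF_k(t)a(t)^k$, where the $F_k$ are holomorphic in $|t|<R+1$ and $|F_k|\le C_0^{k+1}$ for a constant $C_0$. For small $a$, this is again an analytic map into $Y^0$.

Thus \eqref{eq:sys1} and \eqref{eq:sys2} define a $C^1$ map between Banach spaces. At the limit configuration, the linearization of \eqref{eq:sys2} is $(a,\theta)\mapsto(a'',\theta')$ up to non-zero factors. It is invertible and does not involve the $w_j$. The linearization of \eqref{eq:sys1} with respect to the $w_j$ is the operator of Lemma \ref{lem:linear}. So the whole linearization has a bounded right inverse, and the implicit function theorem gives a solution. By \eqref{eq:sys2}, $a=O(\ep)$ and $\theta=\theta_0+O(\ep)$, which yields (1) and (3).
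\end{proof}

\subsection{Joining at zeros of the curvature}
Let $K$ vanish at $p$ to order $m\ge1$. Let $e_1,e_2\in T_pM$ be linearly independent, and assume that the homogeneous part of $K$ of degree $m$ has no zero on the segment $[e_1,e_2]$.

\begin{proposition}\label{prop:sector}
Let $f_1,f_2$ be analytic isometric immersions near $p$ such that $e_i$ is not an asymptotic direction of $f_i$, and let $\delta>0$. There are arcs $\gamma_i$ issuing from $p$ in the directions $e_i$, and an isometric immersion of a small sector between them, such that the sector is a regular face and $\gamma_i$ is a crease with $f_i$ of size less than $\delta$.

Away from $p$, the immersion is $C^{r+4}$ up to the arcs. If $K<0$ in the sector, it extends analytically across them away from $p$.
\end{proposition}

\begin{proof}
Move $f_i$ by an isometry and rescale $e_i$, so that the third component $z_i$ satisfies at $p$
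\[
 z_i=0,\qquad dz_i(e_i)=0,\qquad 0<|dz_i|\ll\delta,\qquad \II[z_i](e_i,e_i)=-1.
\]
Take coordinates $(x,y)$ centered at $p$ with $e_1=(1,0)$ and $e_2=(1,1)$. Set
\[
 \mathcal B_i(z)=(\II[z]+\II[z_i])(\xi_i,\xi_i),\qquad\text{where}\quad d(z-z_i)(\xi_i)=0,\quad dx(\xi_i)=1.
\]
By Lemma \ref{lem:crease} (2), we need a solution of $\mathcal D(z)=0$ with $\mathcal B_i(z)=0$ on $\gamma_i=\{z=z_i\}$.

\smallskip\noindent{\it Step 1: an approximate solution.}
The function $x^2/2$ satisfies these conditions at $p$. Adding a homogeneous polynomial $h$ of degree $n\ge3$ changes $\mathcal D$ by a non-zero multiple of $h_{yy}$, and $\mathcal B_i|_{\gamma_i}$ by $n(n-1)h(e_i)x^{n-2}$, up to terms of order $n-1$. The map $h\mapsto(h_{yy},h(e_1),h(e_2))$ is bijective, so there is a formal solution.

Set $N=r(m+2)$. Solve $\mathcal D=0$ by the Cauchy--Kovalevskaya theorem, with a high truncation of the formal Cauchy data on $y=0$. We obtain an analytic function $\bar z=x^2/2+\cdots$ such that
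\[
 \mathcal D(\bar z)=0,\qquad \mathcal B_i(\bar z)=O(x^N)\ \text{ on }\ \{\bar z=z_i\}.
\]

\smallskip\noindent{\it Step 2: fixing the boundary.}
The functions $Z_i=\bar z-z_i$ are coordinates at $p$. For a function $w$ vanishing to second order at $p$, set
\[
 \psi(Z_1,Z_2)=(Z_1-w,Z_2-w),\qquad z=\bar z+w\circ\psi^{-1}.
\]
Then $(z-z_i)\circ\psi=Z_i$. So $w$ is sought on the fixed sector between the curves $Z_i=0$. We have
\[
 \mathcal D(z)\circ\psi=Lw+\mathcal R,
\]
where $L$ is the linearization of $\mathcal D$ at $\bar z$. Here and below, $\mathcal R$ and $\mathcal R_i$ denote analytic functions of the point and of the $2$-jet $j^2w$ which vanish to second order at $j^2w=0$.

The cofactor tensor $A=(\Delta\bar z)\,ds^2-\nabla^2\bar z$ has divergence $-K\,d\bar z$. Hence
\[
 Lw=\operatorname{div}(A\nabla w)+3K\inner{\nabla\bar z}{\nabla w},\qquad \det A=K(1-|\nabla\bar z|^2).
\]
At $p$, the vector $A\nabla y$ is a positive multiple of $\partial_y$. Let $s$ be the first integral of $A\nabla y$ which equals $x$ on $y=0$. In the coordinates $(s,y)$ the contravariant tensor $A$ is diagonal. After division by a unit, the equation becomes
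\begin{equation}\label{eq:int}
 w_{yy}+k\,w_{ss}+b_1w_s+b_2w_y=\mathcal R,
\end{equation}
where $k$ is $K$ times a positive unit, and $b_1$ vanishes at $p$ to order at least $m-1$.

Write the curves $Z_i=0$ as $y=y_i(s)$, so that $y_1=O(s^2)$ and $y_2=s+O(s^2)$. The second order part of the linearization of $\mathcal B_i$ is tangential to the $i$-th curve. So, with $u_i(s)=w(s,y_i(s))$, the boundary conditions read
\begin{equation}\label{eq:bd}
 u_i''=\beta_i+c_{i1}u_i'+c_{i2}u_i+c_{i3}w_y+\mathcal R_i,
\end{equation}
where the coefficients are analytic in $s$ and $\beta_i=O(s^N)$.

\smallskip\noindent{\it Step 3: passing to a strip.}
Substitute
\[
 t=s^{-m/2},\qquad \eta=\frac{y-y_1}{y_2-y_1}\in[0,1],\qquad w=s^Nv.
\]
Then $s\partial_y=(1+O(s))\partial_\eta$ and $s\partial_s=-\frac m2t\partial_t+O(1)\partial_\eta$. Also $k=t^{-2}(k_0(\eta)+O(s))$, where $k_0$ has no zero on $[0,1]$ by hypothesis. So \eqref{eq:int}, multiplied by $s^{2-N}$, takes the form
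\begin{equation}\label{eq:strip}
 v_{\eta\eta}+\frac{m^2}4k_0(\eta)\,v_{tt}=\mathcal E(v).
\end{equation}
The linear part of $\mathcal E$ has order two. Its coefficients, with all their derivatives, are $O(|s|+|t|^{-1})$. Moreover $j^2w$ is $s^{N-2-m}$ times a linear expression in $j^2v$ with bounded coefficients. So the nonlinear part of $\mathcal E$ carries the factor $s^{N-2-2m}=O(s^2)$.

Let $\mathcal C^l$ denote the following spaces. If $k_0>0$, take $C^{l,1/2}([t_0,\infty)\times[0,1])$. If $k_0<0$, take the functions on $\{\operatorname{Re}t>t_0\}\times[0,1]$ which are holomorphic in $t$ and real for real $t$, normed by the supremum of the $C^{l,1/2}$ norms on the strips $\{\operatorname{Re}t=\text{const}\}\times[0,1]$. We use the same notation for functions of $t$ alone. Put $l=r+4$. Call a map {\it small} if its norm and Lipschitz constant on the unit ball tend to $0$ as $t_0\to\infty$. Then $\mathcal E:\mathcal C^l\to\mathcal C^{l-2}$ is small.

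For $j\ge0$, put $J_j\chi=s^{-j-1}\int_0^ss^j\chi\,ds$, integrating along the radius. This operator is bounded in the supremum norm, and
\[
 \partial_tJ_j\chi=-\frac2{mt}\bigl(\chi-(j+1)J_j\chi\bigr).
\]
So it gains one derivative, uniformly in $t_0$. Integrate \eqref{eq:bd} twice from $s=0$, treating $c_{i1}u_i'$ by parts, and divide by $s^N$. The terms on the right are $s^2$ times a bounded function, one term $sJ_N(c_{i1}v)$, and terms in which two operators $J_j$ and a factor $O(s)$ are applied to expressions in $j^2v$. Thus \eqref{eq:bd} follows from equations
\begin{equation}\label{eq:stripbd}
 v|_{\eta=0}=\mathcal E_1(v),\qquad v|_{\eta=1}=\mathcal E_2(v),
\end{equation}
where $\mathcal E_i:\mathcal C^l\to\mathcal C^l$ is small.

The Dirichlet problem for the left side of \eqref{eq:strip} has a solution operator bounded independently of $t_0$. Indeed, if $k_0>0$, we extend the data to $\R\times[0,1]$. There the maximum principle and the Schauder estimates give a unique bounded solution in $C^{l,1/2}$. If $k_0<0$, the operator is elliptic on each strip $\{\operatorname{Re}t=\text{const}\}\times[0,1]$, and we solve there in the same way. This solution operator commutes with vertical translations, and the translates of the data depend holomorphically on the complex translation parameter. So the solution is holomorphic in $t$. It is real for real $t$ by uniqueness.

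The contraction principle now solves \eqref{eq:strip} and \eqref{eq:stripbd} for large $t_0$. Each derivative in $(s,y)$ costs at most a factor $s^{-1-m/2}$. So $w$ is $C^r$ up to $p$, with vanishing $r$-jet there. If $k_0<0$, the Cauchy data of $v$ on each line $\eta=\eta_0\in[0,1]$ are analytic. The Cauchy--Kovalevskaya solution is unique among solutions which are differentiable in $\eta$ and holomorphic in $t$ \cite{Ni}. Hence $v$ is analytic, and extends across $\eta=0,1$.

Finally, $z>0$ on the sector except at $p$, so the tangent plane at $p$ has an isolated contact. Every other plane is transversal at $p$. Thus the face is regular.
\end{proof}

\subsection{Construction of patchworks}

\begin{theorem}\label{thm:patch}
For every $\vartheta>0$, an analytic Riemannian metric on $M$ has a $\vartheta$-patchwork with regular faces. If $K<0$, the maps $f_F$ can be taken analytic on neighborhoods of the faces.
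\end{theorem}

\begin{proof}
If $K\equiv0$, then $M$ is a torus. Rolling its universal cover onto a circular cylinder gives a patchwork whose creases have size $0$.

Otherwise, let $Z=\{K=0\}$. Near all but finitely many points of $Z$, there is an analytic coordinate $y$ such that $K$ is $y^m$ times a unit. Divide $M$ into small discs, each of which has a neighborhood carrying an analytic isometric immersion with nowhere zero second fundamental form. We take the edges to be straight segments in analytic charts, in general position. Thus no vertex lies on $Z$, and the edges meet $Z$ transversally at finitely many points of the above kind.

Let an edge $e$, between faces $F_1$ and $F_2$, meet $Z$ at $p$. On each side of $Z$, choose directions $e_i$ close to that of $e$, pointing into $F_i$ and not asymptotic for $F_i$. Insert the sector of Proposition \ref{prop:sector} as a new face, cut off by a short segment crossing $e$ once, and erase the part of $e$ inside it. After this, all edges not yet known to be creases lie in $M\setminus Z$.

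Along such an edge with $K<0$, both adjacent immersions extend analytically, and at each point at most four directions are asymptotic for one of them. So we can replace the edge by a fine broken line with the same ends, whose segments have nearly the original direction and are nowhere asymptotic for either face. Where $K>0$, there are no asymptotic directions.

Let $[q_1,q_2]$ be one of the resulting segments. Take a thin triangle $\Delta$ with base $[0,q_2-q_1]$. If one adjacent face is a sector, we put the apex on that side; if moreover $K>0$, we extend the second fundamental form of the sector as a $C^{r+2}$ tensor. Line the segment with the triangles
\[
 q_1+\frac jn(q_2-q_1)+\frac1n\Delta\qquad(0\le j<n).
\]
Let $B_i$ be the second fundamental form of the face outside the $i$-th side. By compactness of the segment, Proposition \ref{prop:fan} applies to all these triangles when $n$ is large. Insert the polygons $\Delta'$. Their interiors are disjoint if the triangles are thin and small enough. A base may move slightly off the segment, which is harmless because the immersion outside it extends analytically.

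Now every edge is a crease. The number of sectors and polygons meeting at a point is bounded in terms of the initial graph. So we obtain a $\vartheta$-patchwork by taking $\delta$ small.
\end{proof}

\section{Folding of patchworks}\label{sec:fold}

The faces of a patchwork need not close up around a vertex or a handle. We remove this holonomy by reflecting parts of the surface in planes, an operation familiar from Pogorelov's mirror bendings \cite{Po}.

\subsection{A polyhedral model}\label{sec:model}
Consider part of a triangulation of $\R^2$ with angles in $[45^\circ,80^\circ]$. Let $1/2\le\lambda<1$ and $\mu=\sqrt{1-\lambda^2}$. We assign points $y_x\in\R^3$ to certain points $x\in\R^2$. For a vertex $v$, and for the circumcenter $o$ of a triangle of circumradius $R$, set
\[
 y_v=(\lambda v,0),\qquad y_o=(\lambda o,\mu R).
\]
Each edge $vw$, together with the adjacent circumcenters $o,o'$, spans a convex kite. Let $c$ and $\rho$ be the center and radius of its incircle, $\zeta$ the length of the tangent from $v$ to this circle, and $e$ a unit vector along $oo'$. Set
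\[
 p=c+\lambda\rho e,\qquad y_p=(\lambda c+\rho e,\ \mu\zeta).
\]
The point $p$ divides the kite into four triangles, which we call {\it cells}. (Lifting the circumcenters of acute triangles is the idea of \cite{BZ}. Folding a quadrilateral along its bisectors is a standard device of origami, cf.\ \cite{BH}.)

\begin{lemma}\label{lem:model}
The map which is affine on cells and takes $x$ to $y_x$ is isometric on each cell. Its differential is within $C\mu$ of the inclusion $\R^2\subset\R^3$, and all its exterior dihedral angles lie in $[\omega_0,C\mu]$. Here $C$ is absolute, and $\omega_0>0$ depends only on $\lambda$. Moreover,
\begin{equation}\label{eq:four}
 \R^2\times\R^3\ni(\xi,y)\longmapsto\bigl(|\xi-x|^2-|y-y_x|^2\bigr)_{x=v,o,w,o'}\in\R^4
\end{equation}
is a submersion at $(p,y_p)$.
\end{lemma}

\begin{proof}
Each pair $(x,y_x)$ has the form $x=a+\lambda b$, $y_x=(\lambda a+b,\mu h)$. The triple $(a,b,h)$ is $(v,0,0)$, $(o,0,R)$ or $(c,\rho e,\zeta)$. For two such pairs,
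\[
 D(x,x'):=|x-x'|^2-|y_x-y_{x'}|^2=\mu^2\bigl(|a-a'|^2-|b-b'|^2-(h-h')^2\bigr).
\]
The tangent from $o$ to the incircle has length $R-\zeta$. Hence $D(v,o)=D(v,p)=D(o,p)=0$, and the cells are mapped isometrically.

The exterior dihedral angle at an edge is non-zero if $D>0$ for the two opposite vertices. Across $po$ we have $D(v,w)=\mu^2|v-w|^2>0$. Across $pv$ we have $D(o,o')=\mu^2(|o-o'|^2-(R-R')^2)>0$. The incircles of two neighboring kites touch $ov$ from opposite sides. So across $ov$ we have
\[
 D(p,\tilde p)=\mu^2\bigl((\rho+\tilde\rho)^2-|\rho e-\tilde\rho\tilde e|^2\bigr)>0,
\]
because $e$ and $\tilde e$ are normal to two different sides of a triangle.

Up to similarity the configurations form a compact family, and the cells remain non-degenerate at $\lambda=1$. Since $y_x-(x,0)=((\lambda-1)(a-b),\mu h)$, the bounds follow.

For the inner product $|d\xi|^2-|dy|^2$, the gradients of \eqref{eq:four} are the null vectors $2(p-x,y_p-y_x)$. Their Gram matrix is $-2(D(x,x'))$. Its non-zero entries are exactly those for $\{v,w\}$ and $\{o,o'\}$, so it is non-singular.
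\end{proof}

\subsection{Hinges}

\begin{lemma}\label{lem:hinge}
Let $\Delta_\pm\subset\R^3$ be triangles with a common side on a line $\ell$, and let $A_\pm$ be isometries which agree on $\ell$. Suppose that the exterior dihedral angle between the triangles $A_\pm\Delta_\pm$ is $\omega\in(0,1)$, and that the one between the $\Delta_\pm$ is $\omega'\le\omega/2$. Then there is a continuous map $H:\R^3\to\R^3$ such that
\begin{enumerate}
\item $H$ is an isometry on each of finitely many wedges with edge $\ell$ covering $\R^3$;
\item $H=A_\pm$ on the wedge of half-angle $\omega/8$ about $\Delta_\pm$;
\item $dH=dA_++O(\omega)$ on vectors parallel to $\Delta_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use cylindrical coordinates about $\ell$ and about $A_+\ell$. Let $\Delta_+,\Delta_-$ have angles $0,\pi-\omega'$, and let their images have angles $0,\pi-\omega$. We let $H$ act only on the angle, by a function $\chi:\R/2\pi\boldsymbol Z\to\R$ with slopes $\pm1$.

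Condition (2) prescribes $\chi$ on two arcs, with values near $0$ and near $\pi$. Each of the two remaining arcs has length between $\pi-3\omega/4$ and $\pi+\omega/4$. Going along it from $\Delta_+$ to $\Delta_-$, the function must increase by an amount between $\pi-5\omega/4$ and $\pi-3\omega/4$. So we can let $\chi$ first decrease on an interval of length at most $\omega$, and then increase. Every linear piece of $\chi(t)$ is $\pm t+O(\omega)$ modulo $2\pi$, which gives (3).
\end{proof}

\subsection{Closing up a patchwork}
We use the following consequence of a theorem of Colin de Verdi\`ere and Marin, whose limiting angle bounds lie in $[2\pi/7,2\pi/5]$.

\begin{fact}[\cite{CM}]\label{fact:CM}
Every smooth Riemannian metric on $M$ has geodesic triangulations of arbitrarily small mesh with all angles in $[50^\circ,75^\circ]$.
\end{fact}

\begin{theorem}\label{thm:fold}
Let $f_0:M\to\R^3$ be a $C^1$ isometric immersion of a continuous Riemannian metric, and let $\ep>0$. There is $\vartheta>0$ such that, for every $\vartheta$-patchwork, there is a Lipschitz map $f:M\to\R^3$ with the following properties.
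\begin{enumerate}
\item $|f-f_0|<\ep$, and $|df-df_0|<\ep$ almost everywhere.
\item Each face $F$ is a finite union of closed sets on each of which $f=A\circ f_F$ for an isometry $A$. In the interior of $F$, off the inverse images under $f_F$ of finitely many planes, $f$ is locally one of these maps.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose first $\lambda$ close to $1$, then $\vartheta$, and then, for the given patchwork, a mesh size. We write $o(1)$ for quantities which become uniformly small when $\vartheta$ and then the mesh are small.

Take a smooth metric $g_0$ within $\vartheta$ of $ds^2$, and a triangulation as in Fact \ref{fact:CM}. Move its vertices by a diffeomorphism close to the identity, so that they include the finite set $V$, and straighten the edges. The angles change by $o(1)$.

We examine a triangle together with its neighbors in normal coordinates, rescaled to unit size. There they are $o(1)$-close to a configuration of Section \ref{sec:model}. After a rigid motion, $f_0$ is $o(1)$-close in $C^1$ to the inclusion $\R^2\subset\R^3$, with its oriented normal upward. For points $x,x'$ of a triangle or a kite, set
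\[
 d(x,x')=|\varphi(x)-\varphi(x')|,
\]
where $\varphi$ is a development. This depends only on the geodesic segment $xx'$. It is continuous, and $d(x,x')=(1+o(1))|x-x'|$ by Lemma \ref{lem:dev}.

\smallskip\noindent{\it Step 1: vertices of cells.}
For each vertex set $y_v=\lambda f_0(v)$. In each triangle choose a point $o$ within $o(1)$ of the circumcenter. The three spheres $|y-y_v|=d(o,v)$ meet transversally near the model point. Call that intersection $y_o$.

In each kite, replace $|\xi-x|$ by $d(\xi,x)$ in \eqref{eq:four}, and use the points just chosen. This changes \eqref{eq:four} by $o(1)$ in the supremum norm. Restrict to a four-dimensional slice on which the model map is a local diffeomorphism. Brouwer's theorem gives a zero $(p,y_p)$ within $o(1)$ of the model zero. All this is uniform, by compactness of the family of models.

Thus $M$ is divided into geodesic cells, and $|y_x-y_{x'}|=d(x,x')$ for every edge $xx'$ of a cell. So each cell $T$ has a development $f_T$ with $f_T(x)=y_x$ at its three vertices. We fix one.

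\smallskip\noindent{\it Step 2: edges of cells.}
Let $T_\pm$ be the cells adjacent to an edge $xx'$, and let $\varphi$ be a development of $T_+\cup T_-$. Write $f_{T_\pm}=A_\pm\circ\varphi$. Let $\Delta_\pm$ be the flat triangles spanned by the images under $\varphi$ of the vertices of $T_\pm$. Let $D$ be the quadrilateral spanned by $x$, $x'$ and the incenters of $T_\pm$. It is convex, and these quadrilaterals tile $M$.

By Lemma \ref{lem:dev} for $T_+$, $D$ and $T_-$, the oscillation of $d\varphi$ is $o(1)$. So the exterior dihedral angle between the $\Delta_\pm$ is $o(1)$. The one between the $A_\pm\Delta_\pm$ lies in $[\omega_0/2,2C\mu]$, by Lemma \ref{lem:model}. Also $A_+=A_-$ on the line through $\varphi(x)$ and $\varphi(x')$. Take $H$ from Lemma \ref{lem:hinge}, and set
\[
 f=H\circ\varphi\quad\text{on }D.
\]

Along the side of $D$ from $x$ to the incenter of $T_\pm$, the map $\varphi$ differs from the affine map onto $\Delta_\pm$ by $o(1)$ times the distance to $x$. The same holds with $x'$. So these sides, apart from $x$ and $x'$, are mapped into the interior of the wedge where $H=A_\pm$. Hence $f=f_{T_\pm}$ on and near them. It follows that the definitions on different quadrilaterals agree, and that (2) holds.

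On $D$, Lemma \ref{lem:hinge} (3) and Lemma \ref{lem:model} give
\[
 df=d(A_+\circ\varphi)+O(\mu)+o(1)=df_0+O(\mu)+o(1).
\]
Since $f(v)=\lambda f_0(v)$ at the vertices of the triangulation, (1) follows.
\end{proof}

\section{Global isometric realizations}\label{sec:global}

\subsection{Riemannian metrics}

\begin{theorem}\label{thm:main}
Let $ds^2$ be a real analytic Riemannian metric on a closed connected orientable surface $M$. Let $f_0:M\to\R^3$ be a $C^1$ isometric immersion, $r\ge2$ and $\ep>0$. Then $ds^2$ has a creased realization $f$ of class $C^r$ such that
\[
 |f-f_0|<\ep,\qquad |df-df_0|<\ep\quad\text{almost everywhere}.
\]
If $f_0$ is an embedding and $\ep$ is small, then $f$ is an embedding. If $K<0$, then $f$ can be taken of class $C^\omega$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:fold} to the patchwork of Theorem \ref{thm:patch}. Since the faces are regular, the edges and the plane sections in Theorem \ref{thm:fold} (2) lie in a finite union $\Gamma$ of compact $C^1$ arcs. Off $\Gamma$ we have locally $f=A\circ f_F$. As $f_F$ is nowhere planar, $A$ is constant on each component of $M\setminus\Gamma$. So $f$ is a creased realization. A $C^1$ embedding of $M$ is bi-Lipschitz, and it remains so after a perturbation with small Lipschitz constant.
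\end{proof}

\begin{fact}[\cite{Na,Ku}]\label{fact:NK}
For a continuous Riemannian metric on $M$, every strictly short smooth embedding into $\R^3$ is a uniform limit of $C^1$ isometric embeddings.
\end{fact}

Any embedding becomes strictly short after scaling, so we obtain the statement in the introduction.

\begin{corollary}
Every real analytic Riemannian metric on $M$ has embedded creased realizations of class $C^r$, and of class $C^\omega$ if $K<0$. They approximate every strictly short smooth embedding uniformly.
\end{corollary}

\subsection{Kossowski metrics}
We refer to \cite[Section 5]{HS} for Kossowski metrics. They include the first fundamental forms of frontals with non-degenerate singular points. A singular point is of {\it type I} if the null direction is transversal to the singular curve.

\begin{fact}[{\cite[Theorem B]{HNUY}}]\label{fact:HNUY}
Let $L>0$. At a type I singular point, an analytic Kossowski metric is induced by an analytic frontal whose singular image is planar and whose limiting normal curvature is identically $L$. The germ is unique up to an isometry of $\R^3$.
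\end{fact}

\begin{theorem}\label{thm:koss}
Let $ds^2$ be an analytic Kossowski metric on $M$ with $K\not\equiv0$, all of whose singular points are of type I. Then it has a creased realization of class $C^r$ which is a topological embedding.

The pieces along the singular set are parts of analytic frontals with non-vanishing limiting normal curvature. In particular, at intrinsic $5/2$-cuspidal edges they are parts of $5/2$-cuspidal edges.
\end{theorem}

\begin{proof}
The singular set is a finite union of analytic circles. Around each of them take analytic collar coordinates $(u,v)$, such that the circle is $\{v=0\}$ and $\partial_v$ is null along it. Write $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$. Replacing $u$ by $u+c(u)v^2$, we may assume that $F_v(u,0)=0$.

Let $g$ be a frontal from Fact \ref{fact:HNUY}. Then $g_v=v\xi$, where $\xi(u,0)$ is non-zero and orthogonal to $g_u$ and to the unit normal. Give $M$ a new smooth structure by using $(u,y)$, with $y=v|v|/2$, as coordinates on the collars. In this structure,
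\[
 ds^2=E\,du^2+2\frac F{|v|}\,du\,dy+\frac G{v^2}\,dy^2
\]
is a continuous Riemannian metric. It has a $C^1$ isometric embedding $f_0$ by Fact \ref{fact:NK}. Take $\vartheta$ from Theorem \ref{thm:fold}, for an $\ep$ so small that the resulting map is an embedding. None of these choices depends on $L$.

Cut thin collars into small rectangles on each side of the singular set, and use the frontals $g$ as the maps of these faces. They are $C^1$ immersions in $(u,y)$. By the uniqueness in Fact \ref{fact:HNUY}, the cuts $u=\text{const}$ are creases of size $0$.

Along $v=0$, use as the isometry of the crease the reflection $A$ in the plane of the singular image. The $y$-derivative of $g$ from the side $y>0$ is $\xi$, and that of $A\circ g$ from the side $y<0$ is $-dA(\xi)$. Their difference is twice the component of $\xi$ along the principal normal of the singular image. So the size of this crease is
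\[
 \sup\frac{2|\kappa_s|}{\sqrt{\kappa_s^2+L^2}},
\]
where $\kappa_s$ is the singular curvature, which is intrinsic. This is less than $\vartheta/2$ for large $L$.

Outside the collars, the metric is Riemannian and analytic, and $K$ does not vanish on any open set. On thin collars the second fundamental form of $g$ is nowhere zero. So the proof of Theorem \ref{thm:patch}, applied to the outer edges of the collars and to the edges outside them, completes these faces to a $\vartheta$-patchwork. All its faces are regular in the original analytic structure. We conclude as in Theorem \ref{thm:main}. The last assertion follows from \cite[Lemma 5.4]{HS}.
\end{proof}

\begin{remark}
In Theorem \ref{thm:koss}, the singular curve is realized as a crease between one half of a frontal and the mirror image of its other half. We have not treated singular points of swallowtail type. Nor have we treated $C^\infty$ metrics, for which even local smooth realizations may fail to exist \cite{O2}.
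\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:linear}}\label{sec:linear}

\subsection{The case of negative curvature}
In the coordinates \eqref{eq:PQ}, $L_j$ is a multiple of $\partial_x\partial_y$. We first show that the Goursat operator
\begin{equation}\label{eq:goursat}
 w\longmapsto\bigl(w_{xy},\ \partial_P^2w(tP),\ \partial_Q^2w(tQ)\bigr)
\end{equation}
is an isomorphism from $X_j^2$, modulo affine functions, onto $X_j^0\times Y^0\times Y^0$. It is bijective in each degree $n\ge2$, since $\alpha^n\beta^n\ne1$. So it suffices to prove, uniformly for large $n$, that every symmetric $n$-linear form satisfies
\begin{equation}\label{eq:est}
 \|W\|\le C\bigl(\|W(\partial_x,\partial_y,\cdot)\|+|W(P^n)|+|W(Q^n)|\bigr).
\end{equation}

Let $\gamma<1$ be the largest of $\alpha$, $\beta$ and the moduli of the entries of $S$. Consider a monomial of degree $k$ in $P,Q,S$, other than $P^k$ and $Q^k$. Modulo $\partial_x\partial_y$, it equals $X\partial_x^k+Y\partial_y^k$, where $|X|,|Y|\le\gamma$ and $|XY|\le\gamma^k$. Also $P^k\equiv\partial_x^k+\alpha^k\partial_y^k$ and $Q^k\equiv\beta^k\partial_x^k+\partial_y^k$. Hence the monomial is congruent to $X'P^k+Y'Q^k$, where
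\[
 |X'|+|Y'|\le\gamma':=\frac{\gamma+\gamma^{k/2}}{1-\gamma^k}.
\]
Fix $k\ge2$ with $\gamma'<1$. Every monomial of degree $n\ge k$, other than $P^n$ and $Q^n$, has such a factor. So the value of $W$ on it has modulus at most $\gamma'\|W\|+C\|W(\partial_x,\partial_y,\cdot)\|$. This proves \eqref{eq:est}.

For $\chi\in Y^0$, let $w$ be a function which \eqref{eq:goursat} takes to $(0,0,\chi)$, and set
\[
 \mathcal T_j\chi(t)=\partial_{Q-P}^2w\bigl(P+t(Q-P)\bigr).
\]
The operator $\mathcal T_j$ on $Y^0$ is compact, because $\Omega_j$ contains the disc \eqref{eq:disc}. For $\chi=t^{n-2}$, we can take for $w$ a multiple of $y^n-\alpha^nx^n$. So $\mathcal T_jt^{n-2}=\mu_nt^{n-2}+(\text{lower terms})$, where
\[
 \mu_n=\frac{(1-\alpha)^n-\alpha^n(\beta-1)^n}{1-\alpha^n\beta^n}.
\]
Since $(1-\alpha)^n+\alpha^n((1-\beta)^n+\beta^n)<1$, we have $|\mu_n|<1$.

Take as unknowns the second derivatives $\chi_j$ of $w_j$ along $O_jC$. By \eqref{eq:goursat}, the problem reduces to prescribing $\chi_{j+1}+\mathcal T_j\chi_j$ for all $j$, cyclically. This amounts to inverting $I\pm\mathcal T$, where $\mathcal T$ is the product of all the $\mathcal T_j$ in order. That operator is Fredholm of index $0$. On polynomials it is triangular with non-zero diagonal, so its range is dense. Hence it is invertible.\qed

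\subsection{The case of positive curvature}
Give $T_j$ the Euclidean metric $\Q_j$, so that $L_j$ is a multiple of the Laplacian. Then $T_j$ is isosceles, with legs $\sqrt b$ and base $\sqrt{a_i}$. As $N\to\infty$, the number $b$ has a positive limit. So the apex angles tend to $0$, and the base angles $\beta_i$ tend to $\pi/2$ from below. Take $N$ so large that the apex angles are less than $\pi/(r+1)$ and
\[
 2l<l\pi/\beta_i<2l+1/2\qquad(1\le l\le r/2).
\]

Consider the Dirichlet problem for Poisson's equation in $T_j$, with right side in $C^{r-2,1/2}$ and continuous boundary values which are $C^{r,1/2}$ on each side. By the Schauder theory of polygons \cite[Section 6.4.2]{Gr}, the solution is the sum of a $C^{r,1/2}$ function and a linear combination of the functions
\[
 \varrho^{\,l\pi/\beta_i}\sin(l\pi\phi/\beta_i)\qquad(1\le l\le r/2).
\]
Here $(\varrho,\phi)$ are polar coordinates at either base corner, and both summands depend boundedly on the data.

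Choose boundary values vanishing at the vertices which meet the conditions on the bases and spokes. We may still add, on each spoke, the same smooth function $\chi$ for both adjacent triangles, with compact support in the open spoke. It suffices to show that in this way the finitely many singular coefficients can be changed arbitrarily.

By Green's formula, each coefficient of the harmonic extension of $\chi$ is a non-zero multiple of $\int\chi\,\partial_nv$. Here $v$ is harmonic, vanishes on the open sides, and differs from $\varrho^{-l\pi/\beta_i}\sin(l\pi\phi/\beta_i)$ by a bounded function. If the claim failed, there would therefore be linear combinations $v_j$ of these functions on the $T_j$, not all zero, whose outer normal derivatives satisfy
\[
 \partial_nv_j+\partial_nv_{j+1}=0\quad\text{on each spoke }O_{j+1}C.
\]

Compare the negative powers of $\varrho$ in this identity. We see that $v_j$ has a pole at $O_{j+1}$ if and only if $v_{j+1}$ has one, and that neither has one if their base angles differ. Let $O_0,\dots,O_{N_1}$ be the points on the first side. Since $a_1\neq a_2,a_3$, there is no pole at $O_0$ or $O_{N_1}$.

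Adjacent triangles on the first side are mirror images of each other. By uniqueness for the Cauchy problem, $v_{j+1}$ is the odd reflection of $v_j$. So there is a pole at $O_j$ if and only if there is one at $O_{j+2}$. As $N_1$ is odd, there are no poles on the first side, and the $v_j$ vanish there. By uniqueness for the Cauchy problem again, all the $v_j$ vanish, which is a contradiction.\qed

\end{document}
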